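# Exact Sampling Limits for Sampled-Data Observers of Delay Systems

Claude

*Autonomous unpublished manuscript*

**Abstract**
This paper determines how rarely the output of a nonlinear time-delay system may be sampled when a robust exponential observer is known for continuous measurements. The data are the convergence rate $\sigma$ of that observer and the gain $\lambda$ from the measurement error to the error in the predicted output derivative. The existing small-gain condition requires sampling periods below $1/\lambda$. We show that the exact limit for the observer with an inter-sample output predictor is $(\sigma^{-1}+\lambda^{-1})\ln(1+\sigma/\lambda)$. We then construct an observer that also propagates each new sample backward in time. It converges for all sampling periods below $(\sigma^{-1}+\lambda^{-1})\ln\frac{\lambda+\sigma}{\lambda-\sigma}$, and for every sampling period when $\lambda\le\sigma$. Counterexamples show that no estimator can improve this limit on the class of systems considered. More generally, for every sampling sequence with bounded gaps, we compute the supremum of the convergence rates that can be guaranteed.

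## 1. Introduction

An observer connected to a digital sensor or a network receives measurements only at isolated instants. How far apart these instants may be is a basic question of sampled-data design (see the survey [9]). A common approach takes an observer that works with continuous measurements and supplies it with a substitute for the missing output. Three lines of work are relevant here:

1) inter-sample output predictors, introduced for Ordinary Differential Equations (ODEs) in [12] and extended to delayed measurements in [3], to parabolic Partial Differential Equations (PDEs) in [10], and to delay systems and hyperbolic PDE-ODE loops in [2];
2) predictors with output injection [1,11], which include the zero-order hold as a special case;
3) emulation based on Lyapunov functions [5,13], for which conditions on the average transmission interval are also available [8].

The sampling bounds in [2,11,12] are sufficient conditions obtained by small-gain arguments, and the authors of [2] expect theirs to be conservative. To our knowledge, the exact limit has not been determined, either for these observers or over all possible observers.

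We determine both limits for the systems considered in [2]:

$$\dot x=f(x_t,u,d),\qquad y=h(x_t)+\xi,\qquad (x,u,d)\in\Re^n\times U\times D,\quad y,\xi\in\Re^k. \tag{1.1}$$

Here $U$ and $D$ are convex sets containing the origin, $u$ is a known input, $d$ is a disturbance and $\xi$ is measurement noise. Suppose that a continuous-time observer has convergence rate $\sigma$ and noise gain $\gamma$, and that the output derivative has Lipschitz constant $L$. Theorem 2.2 of [2] guarantees the rate $\omega\in(0,\sigma]$ when the gaps between samples do not exceed a number $\delta$ with

$$\delta<\frac1\omega\ln\Big(1+\frac{\omega}{\gamma L}\Big). \tag{1.2}$$

In particular, it requires $\delta<1/(\gamma L)$.

Our first contribution is to show that the same observer converges exponentially whenever

$$\delta<\Big(\frac1\sigma+\frac1{\gamma L}\Big)\ln\Big(1+\frac{\sigma}{\gamma L}\Big). \tag{1.3}$$

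The second contribution is a new observer. When a sample arrives, it integrates the output predictor backward over a window and runs the continuous-time observer again with the corrected signal. A fixed, finite number of such *sweeps* gives exponential convergence whenever

$$\delta<\Big(\frac1\sigma+\frac1{\gamma L}\Big)\ln\frac{\gamma L+\sigma}{\gamma L-\sigma}, \tag{1.4}$$

and for every $\delta$ if $\gamma L\le\sigma$. The bound (1.4) always exceeds $2/(\gamma L)$.

The third contribution is optimality. Bound (1.3) cannot be enlarged for the observer of [2], and (1.4) cannot be enlarged by any estimator, causal or not. These statements follow from a formula for the best guaranteed convergence rate along an arbitrary sampling sequence (Theorems 2.2, 3.1 and 3.2). The same analysis strictly improves the sampling bound of [11] (Corollary 4.1).

Two ingredients have antecedents elsewhere. Our worst-case trajectories consist of an ascent, a phase of exponential growth and a descent. Profiles of this type occur in the work of Myshkis and Lillo on rapidly oscillating solutions of scalar delay equations, as unified by Stavroulakis and Braverman [15]. The limit $2/(\gamma L)$ of (1.4) as $\sigma\to0$ corresponds to Myshkis' constant $2$. Reprocessing a window of data is familiar from moving horizon estimation [14] and back-and-forth nudging [4]. Our sweeps involve no optimization and never integrate the plant or the observer backward.

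Section 2 states the assumptions and the main result, Section 3 treats optimality, and Section 4 gives applications. Proofs are collected in Section 5, and Section 6 concludes.

**Notation.**

* We write $\Re_+=[0,+\infty)$ and $s^+=\max(s,0)$, and $|\cdot|$ is the Euclidean norm.
* For a fixed $r\ge0$, the space $\mathcal X^n=C^0([-r,0];\Re^n)$ carries the maximum norm $\|\cdot\|$, and $x_t(s)=x(t+s)$ for $s\in[-r,0]$. The case $r=0$ corresponds to ODEs.
* $\mathcal K$ is the class of continuous increasing functions on $\Re_+$ that vanish at zero, and $\mathcal K_\infty$ consists of its unbounded members.
* All inputs are measurable and locally bounded. For $\omega\ge0$ we set $|\xi|_{\omega,t}=\sup_{0\le s\le t}|\xi(s)|e^{-\omega(t-s)}$, with the true (not the essential) supremum.
* A *sampling sequence* $\pi=\{\tau_i\}_{i=0}^\infty$ has $\tau_0=0$, $\tau_i\to+\infty$, gaps $\delta_i=\tau_{i+1}-\tau_i>0$ and finite *diameter* $\sup_i\delta_i$. The samples are $y_i=h(x_{\tau_i})+\xi(\tau_i)$.

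## 2. Assumptions and Main Result

The first two assumptions and Definition 2.1 are taken from [2].

**(H1)** *The mappings $f:\mathcal X^n\times U\times D\to\Re^n$ and $h:\mathcal X^n\to\Re^k$ are continuous, vanish at the origin and are bounded on bounded sets. On each bounded set, $(x(0)-\bar x(0))^T(f(x,u,d)-f(\bar x,u,d))$ is at most a constant multiple of $\|x-\bar x\|^2$.*

**(H2)** *All solutions of (1.1) exist for all $t\ge0$.*

**Definition 2.1 (Robust Exponential Observer):** *Let $F:\mathcal X^l\times\Re^k\times U\to\Re^l$ have the properties required of $f$ in (H1), and let $\Psi:\mathcal X^l\to\mathcal X^n$ be continuous with $\Psi(0)=0$. The system*

$$\dot z=F(z_t,y,u),\qquad \hat x_t=\Psi(z_t) \tag{2.1}$$

*is a Robust Exponential Observer (REO) for (1.1) if there are $\gamma,\sigma>0$, $a\in\mathcal K_\infty$ and $g\in\mathcal K$ such that, for all initial conditions and inputs, the solution of (1.1), (2.1) exists for all $t\ge0$ and satisfies*

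$$\|\hat x_t-x_t\|\le e^{-\sigma t}a(\|x_0\|+\|z_0\|)+\gamma|\xi|_{\sigma,t}+g(|d|_{0,t}). \tag{2.2}$$

The third assumption of [2] is the following.

**(H3)** *Along every solution of (1.1), $h(x_t)$ is locally absolutely continuous, with derivative $R(x_t,u(t),d(t))$ for a continuous mapping $R$. There are $L>0$ and $\kappa\in\mathcal K$ with $|R(\bar x,u,0)-R(x,u,d)|\le L\|\bar x-x\|+\kappa(|d|)$ for all arguments.*

We work with a weaker assumption, which involves only the gain of the loop formed by the observer and the predictor.

**(H3\*)** *Along every solution of (1.1), $h(x_t)$ is locally absolutely continuous. There are $\lambda>0$, $q\in\Re$ and a continuous mapping $P:\mathcal X^l\times U\to\Re^k$ such that every solution of (1.1), (2.1) satisfies, for almost all $t\ge0$,*

$$\Big|P(z_t,u(t))+qh(x_t)-\frac{d}{dt}h(x_t)\Big|\le e^{-\sigma t}a(\|x_0\|+\|z_0\|)+\lambda|\xi|_{\sigma,t}+g(|d|_{0,t}). \tag{2.3}$$

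*For each input $u$, the mapping $(t,z)\mapsto P(z,u(t))$ satisfies the Carathéodory conditions [7, Section 2.6].*

The last requirement is automatic when $U$ is closed. After enlarging $a$ and $g$, (H3) implies (H3\*) with

$$P(z,u)=R(\Psi(z),u,0),\qquad q=0,\qquad \lambda=\gamma L. \tag{2.4}$$

Inequality (2.3) is a fading-memory version of inequality (3.1) in [12]. The parameter $q$ allows output injection in the predictor, as in [1,11].

The observer has two parameters: a window length $\theta\ge0$ and a number of sweeps $N\ge1$.

Step $i\ge0$ (the state $z_{\tau_i}$ is given):

1) *Prediction.* On $[\tau_i,\tau_{i+1}]$ solve
$$\dot z^0=F(z^0_t,w^0,u),\qquad \dot w^0=qw^0+P(z^0_t,u),\qquad z^0_{\tau_i}=z_{\tau_i},\quad w^0(\tau_i)=y_i, \tag{2.5}$$
and deliver $\hat x_t=\Psi(z^0_t)$ for $t\in[\tau_i,\tau_{i+1})$.

2) *Sweeps.* When $y_{i+1}$ arrives, put $s_i=\max(\tau_i,\tau_{i+1}-\theta)$. For $j=1,\dots,N$, solve on $[s_i,\tau_{i+1}]$ first the linear terminal-value problem
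$$\dot w^j=qw^j+P(z^{j-1}_t,u),\qquad w^j(\tau_{i+1})=y_{i+1}, \tag{2.6}$$
and then the initial-value problem
$$\dot z^j=F(z^j_t,w^j,u),\qquad z^j_{s_i}=z^0_{s_i}. \tag{2.7}$$

3) *Update.* Set $z_{\tau_{i+1}}=z^N_{\tau_{i+1}}$.

For $\theta=0$ the sweeps have no effect, and we speak of the *observer without sweeps*. With the choice (2.4), this is the observer of [2].

Put $b=\sigma+q$ and define

$$T_\pm=\sup\Big\{t\ge0:\ \lambda\int_0^te^{\pm bs}ds<1\Big\}. \tag{2.8}$$

Thus $T_\pm=\pm b^{-1}\ln(1\pm b/\lambda)$ if $\lambda\pm b>0$, with the value $1/\lambda$ at $b=0$, and $T_\pm=+\infty$ otherwise. For $T\in(0,+\infty]$ and a sampling sequence $\pi$, let

$$\Sigma_T(j,i)=\sum_{\nu=j}^{i-1}(\delta_\nu-T)^+,\qquad B_T(\pi)=\lim_{\ell\to+\infty}\ \sup_{\tau_i-\tau_j\ge\ell}\frac{\Sigma_T(j,i)}{\tau_i-\tau_j}\in[0,1]. \tag{2.9}$$

Finally, define

$$\omega_T(\pi)=\sigma-(\lambda+b)B_T(\pi),\qquad \bar\delta_T(\omega)=\frac{\lambda+b}{\lambda+q+\omega}\,T, \tag{2.10}$$

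with $\bar\delta_T(\omega)=+\infty$ if $T=+\infty$ or $\lambda+q+\omega\le0$.

**Theorem 2.2 (Sampled-Data Observer with Optimal Sampling Bounds):** *Let (2.1) be a REO for (1.1), assume (H1), (H2), (H3\*), and let $\omega\in(0,\sigma]$. Put $T=T_+$ for the observer without sweeps and $T=T_++T_-$ for the observer with sweeps. Consider either*

*(i) all sampling sequences of diameter at most $\delta$, where $\delta<\bar\delta_T(\omega)$, or*

*(ii) one sampling sequence $\pi$ with $\omega<\omega_T(\pi)$.*

*Then there is a constant $C$ and, for the observer with sweeps, there are parameters $\theta,N$ with the following property. For all initial conditions and inputs, the observer has a solution, and each of its maximal solutions is defined for all $t\ge0$ and satisfies*

$$\|\hat x_t-x_t\|\le C\Big(e^{-\omega t}a(\|x_0\|+\|z_0\|)+|\xi|_{\omega,t}+g(|d|_{0,t})\Big). \tag{2.11}$$

*In case (i), $C$, $\theta$ and $N$ do not depend on the sampling sequence.*

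**Corollary 2.3:** *Let (2.1) be a REO for (1.1), assume (H1), (H2), (H3), use (2.4), and let $\omega\in(0,\sigma]$. Estimate (2.11), with $g+\kappa$ in place of $g$, holds for all sampling sequences of diameter at most $\delta$ if*

$$\delta<\frac{\gamma L+\sigma}{\sigma(\gamma L+\omega)}\ln\Big(1+\frac\sigma{\gamma L}\Big)\quad\text{without sweeps,}\qquad \delta<\frac{\gamma L+\sigma}{\sigma(\gamma L+\omega)}\ln\frac{\gamma L+\sigma}{\gamma L-\sigma}\quad\text{with sweeps.} \tag{2.12}$$

*If $\gamma L\le\sigma$, the observer with sweeps achieves the full rate $\omega=\sigma$ for every $\delta>0$.*

**Remark 2.4:** **(a)** The function $\chi(s)=(1+s)s^{-1}\ln(1+s)$, with $\chi(0)=1$, is strictly increasing on $(-1,+\infty)$. With $\lambda=\gamma L$, the bound (1.2) equals $\chi(\omega/\lambda)/(\lambda+\omega)$, while the first bound in (2.12) equals $\chi(\sigma/\lambda)/(\lambda+\omega)$. The latter is therefore strictly larger for every $\omega<\sigma$. Letting $\omega\to0$ gives (1.3) and (1.4). The resulting limits for $\gamma L\delta$ are:

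| $\sigma/(\gamma L)$ | $\to0$ | $0.5$ | $0.9$ | $1$ |
|---|---|---|---|---|
| Theorem 2.2 of [2] | 1 | 1 | 1 | 1 |
| without sweeps | 1 | 1.216 | 1.355 | 1.386 |
| with sweeps | 2 | 3.296 | 6.216 | $+\infty$ |

**(b)** Say that the sample at $\tau_i$ *covers* $[\tau_i,\tau_i+T_+]$ without sweeps, and $[\tau_i-T_-,\tau_i+T_+]$ with sweeps. Then $B_T(\pi)$ is the upper uniform density of uncovered time. For $q=0$, the worst-case error decays at rate $\sigma$ during covered time and grows at rate $\lambda$ during uncovered time. Case (ii) gives convergence whenever $B_T(\pi)<\sigma/(\sigma+\lambda)$. Gaps of any prescribed length are thus tolerated if they are rare enough.

**(c)** The proof gives explicit parameters. One takes $\theta<T_-$ large enough, and any $N$ satisfying (5.5). The sweeps need not converge to a fixed point, and no incremental stability of the REO is used. Their cost is the extra integration and a jump of the estimate at the sampling times.

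**(d)** Suppose that $y_i$ and the result of the corresponding sweeps become available only at time $\tau_i+\ell$. One then uses, on $[\tau_i+\ell,\tau_{i+1}+\ell)$, the continuation of the prediction started at $\tau_i$. Inequality (5.8) remains valid for this continuation, so (2.11) holds for $t\ge\ell$ with a larger $C$. Such delays do not reduce the sampling limits.

## 3. Optimality of the Sampling Bounds

An *estimator* is any mapping, causal or not, that assigns a function $t\mapsto\hat x_t$ to the input $u$ and the samples $\{y_i\}$. It *has rate* $\omega$ along $\pi$ if there are a constant $C$ and a non-decreasing function $\tilde a:\Re_+\to\Re_+$ such that

$$\|\hat x_t-x_t\|\le e^{-\omega t}\tilde a(\|x_0\|)+C|\xi|_{\omega,t} \tag{3.1}$$

for all $x_0,u,\xi$ and $t\ge0$, with $d\equiv0$. Any observer satisfying (2.11) has rate $\omega$ once $z_0$ is fixed.

A single bilinear system is the worst case for all sampling sequences. Let $U=[-1,1]\times\Re_+$, $D=\{0\}$ and consider

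$$\dot x_1=qx_1+\lambda u_1x_2,\qquad \dot x_2=-\sigma x_2+u_2(x_1-x_2),\qquad y=x_1+\xi, \tag{3.2}$$

together with the observer

$$\dot z_1=qz_1+\lambda u_1z_2+G(y-z_1),\qquad \dot z_2=-\sigma z_2+u_2(y-z_2),\qquad \hat x_t=z_t, \tag{3.3}$$

where $G=\lambda+2|b|$.

**Theorem 3.1 (Exact Convergence Rate):** *Let $\lambda,\sigma>0$, $q\in\Re$ and $r\ge0$. Then (3.3) is a REO for (3.2) with rate $\sigma$, and (H1), (H2), (H3\*) hold with the constants $\lambda,q$ and with $P(z,u)=\lambda u_1z_2(0)$. For every sampling sequence $\pi$ and every $\omega\in(0,\sigma]$:*

*(i) if $\omega>\omega_{T_+}(\pi)$, the observer without sweeps does not satisfy (2.11) for any $C$;*

*(ii) if $\omega>\omega_{T_++T_-}(\pi)$, no estimator has rate $\omega$ along $\pi$.*

Hence, for given $\lambda,\sigma,q$ and $\pi$, *every system in the class admits an estimator with a positive rate if and only if $\omega_{T_++T_-}(\pi)>0$*. In that case $\omega_{T_++T_-}(\pi)$ is the supremum of the rates in $(0,\sigma]$ that can be guaranteed.

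For periodic sampling with period $\delta$ we have $B_T=(1-T/\delta)^+$, so $\omega>\omega_T(\pi)$ is equivalent to $\delta>\bar\delta_T(\omega)$. No positive rate can be guaranteed at $\delta=\bar\delta_T(0)$. Thus case (i) of Theorem 2.2 is sharp as well.

The next result shows that the bounds remain sharp under the stronger assumption (H3), and that (1.4) remains sharp in the absence of inputs and noise.

**Theorem 3.2 (Optimality under (H3)):** *Let $\gamma,L,\sigma>0$, $q=0$ and $\lambda=\gamma L$.*

*(a) Let $\pi,\omega$ be as in (i) or (ii) of Theorem 3.1. For every sufficiently small $r\ge0$, the corresponding conclusion holds for some system that satisfies (H1), (H2), (H3) with constant $L$ and has a REO with constants $\gamma,\sigma$. In (i), the predictor is given by (2.4).*

*(b) Let $\gamma L>\sigma$ and let $\delta$ exceed the right-hand side of (1.4). There is an autonomous, globally Lipschitz ODE on $\Re^3$ with linear output that satisfies (H1), (H2), (H3) with constant $L$ and has a REO with constants $\gamma,\sigma$, for which the following holds. Two of its solutions have equal outputs at all times $i\delta$, while their distance stays above a positive constant.*

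**Remark 3.3:** Some assumption like (H3\*) is indispensable. Let $u_1$ range over $\Re$ in (3.2), and use $G=\lambda\max(1,|u_1|)+2|b|$ in (3.3). The error bounds (5.10) are unchanged, so (3.3) is still a REO. However, this system contains (3.2) for arbitrarily large values of $\lambda$. By Theorem 3.1, it admits no estimator with a positive rate under periodic sampling, however small the period.

## 4. Applications

The observers for PDE-ODE loops and triangular systems in [2] are derived by verifying (H3) and constructing a REO for a delay system. Corollary 2.3 applies directly to any such pair. We discuss two further classes.

*4.A. Predictors with Output Injection*

The paper [11] studies forward complete ODEs $\dot x=f(x,u)$ with a smooth output map $h$, and the observer

$$\dot z=f(z,u)+H(z,w,u)(w-h(z)), \tag{4.1}$$

$$\dot w=\nabla h(z)f(z,u)-Q(z,w,u)(w-h(z)),\qquad w(\tau_i)=y_i, \tag{4.2}$$

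where $f,H,Q$ are continuous and locally Lipschitz in their state arguments. In our notation, its assumption is as follows.

**(A)** *There are continuous functions $V,W\ge0$, a function $\underline a\in\mathcal K_\infty$ and constants $\sigma,\bar\gamma,\bar L>0$, $\bar q\in\Re$ such that, for all arguments, $V(z,x)\ge\underline a(|z-x|)$ and*

$$(w-h(x))^T\big(\nabla h(z)f(z,u)-\nabla h(x)f(x,u)-Q(z,w,u)(w-h(z))\big)\le\bar LV(z,x)+\bar q|w-h(x)|^2.$$

*For every input $w$, the solution of (4.1) exists for all $t\ge0$ and satisfies*

$$V(z(t),x(t))\le e^{-\sigma t}W(z(0),x(0))+\bar\gamma\sup_{0\le s\le t}|w(s)-h(x(s))|^2e^{-\sigma(t-s)}.$$

**Corollary 4.1:** *Assume (A), and put $\lambda=2\bar\gamma\bar L$, $q=2\bar q$, $T=T_+$. Let $\omega\in(0,\sigma]$. In either case of Theorem 2.2, the solution of (4.1), (4.2) exists for all $t\ge0$ and satisfies, for some constant $C$,*

$$V(z(t),x(t))\le C\Big(e^{-\omega t}W(z(0),x(0))+\sup_{0\le s\le t}|\xi(s)|^2e^{-\omega(t-s)}\Big).$$

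Theorem 2.1 of [11] requires $\lambda\int_0^\delta e^{(q+\omega)s}ds<1$. Whenever this restricts $\delta$, it reads $\delta<\chi((q+\omega)/\lambda)/(\lambda+q+\omega)$. Corollary 4.1 replaces the numerator by $\chi((q+\sigma)/\lambda)$, which is strictly larger for $\omega<\sigma$.

**Example 4.2:** For the oscillator $\dot x_1=x_2$, $\dot x_2=-x_1+u$, $y=x_1+\xi$, the paper [11] uses the observer

$$\dot z_1=z_2+2(y-z_1),\qquad \dot z_2=-z_1+u+(y-z_1).$$

After optimizing the injection gain, it obtains the sampling bound $0.376$. We keep the same observer and the same norm $|e|_*=(e_1^2-e_1e_2+e_2^2/2)^{1/2}$ of the error $e=z-x$. Then

$$\frac d{dt}|e|_*\le-|e|_*+\sqrt{5/2}\,|\xi|,\qquad |e_2-e_1|\le\sqrt2\,|e|_*.$$

Hence (H3\*) holds for every $\sigma\in(0,1)$ with $q=1$, $P=z_2-z_1$ and $\lambda=\sqrt5/(1-\sigma)$. Letting $\sigma\to0$ in Theorem 2.2, we find that the observer with sweeps admits every diameter below $\ln\frac{\sqrt5+1}{\sqrt5-1}\approx0.962$. ◁

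*4.B. Delay Systems with Sampled State*

**Example 4.3:** Let $r>0$ and consider

$$\dot x=\varphi(x_t,u)+d,\qquad y=x(t)+\xi,$$

where $\varphi:\mathcal X^n\times\Re^m\to\Re^n$ is continuous, vanishes at the origin, and is $L$-Lipschitz in its first argument. Discrete and distributed delays are allowed. Each sample gives a single point of the infinite-dimensional state. Assumptions (H1), (H2), (H3) hold with $R=\varphi+d$.

Take the observer $\dot z=\varphi(z_t,u)+G(y-z)$ with $G>\sigma+Le^{\sigma r}$. Put $p(t)=e^{\sigma t}|z(t)-x(t)|$ and $\bar p(t)=\max_{-r\le s\le t}p(s)$. Then

$$\dot p\le-(G-\sigma)p+Le^{\sigma r}\bar p+e^{\sigma t}\big(G|\xi|_{\sigma,t}+|d|_{0,t}\big).$$

The last two terms are non-decreasing in $t$, so

$$\bar p(t)\le\|z_0-x_0\|+\frac{e^{\sigma t}\big(G|\xi|_{\sigma,t}+|d|_{0,t}\big)}{G-\sigma-Le^{\sigma r}}.$$

We obtain a REO with $\gamma=Ge^{\sigma r}/(G-\sigma-Le^{\sigma r})$, which tends to $e^{\sigma r}$ as $G\to+\infty$.

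If $Lr<1/e$, the choice $\sigma=1/r$ with $G$ large gives $\gamma L\le\sigma$. The observer with sweeps then converges at rate $1/r$ for *every* sampling diameter, whether or not the plant is stable. For the same REO, (1.2) requires $\delta<1/L$. The constant $1/e$ is the one known from the theory of small delays [6]. ◁

## 5. Proofs

The first lemma describes the growth of the error between two samples.

**Lemma 5.1:** *Let $\alpha\in[0,T_+)$ and $\rho>\max(0,\lambda+b)$. For every sufficiently large $c$ the following holds. If $K\ge0$ and $p:[0,t_1]\to\Re_+$ is absolutely continuous with $p(0)\le K/c$ and*

$$\dot p(t)\le bp(t)+\lambda\max\Big(K,\max_{0\le s\le t}p(s)\Big)+K/c\quad\text{a.e.},$$

*then $p(t)\le Ke^{\rho(t-\alpha)^+}$ on $[0,t_1]$.*

**Proof:** Put $I=\int_0^\alpha e^{bs}ds$, so that $\lambda I<1$. Take $c$ so large that

$$(e^{|b|\alpha}+I)/c\le1-\lambda I,\qquad 1/c\le\rho-b-\lambda.$$

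Let $S$ be the larger of $K$ and the maximum of $p$ on $[0,\min(\alpha,t_1)]$. On this interval, variation of constants gives

$$p(t)\le e^{|b|\alpha}K/c+I(\lambda S+K/c)\le\lambda IS+(1-\lambda I)K.$$

The right-hand side is also at least $K$. Hence $S\le\lambda IS+(1-\lambda I)K$, that is, $S\le K$.

If $t_1>\alpha$, redefine

$$S=\max\Big(K,\max_{\alpha\le t\le t_1}p(t)e^{-\rho(t-\alpha)}\Big),\qquad S'=\frac{\lambda S+(\rho-b-\lambda)K}{\rho-b}\ge K.$$

Since $\rho>0$, we have $\dot p\le bp+(\rho-b)S'e^{\rho(t-\alpha)}$ a.e. on $[\alpha,t_1]$. The function $S'e^{\rho(t-\alpha)}$ solves the corresponding equation and dominates $p$ at $t=\alpha$, so it dominates $p$ on $[\alpha,t_1]$. Therefore $S\le S'$, which again means $S\le K$. ◁

The second lemma selects the parameters.

**Lemma 5.2:** *The function $T\mapsto B_T(\pi)$ is continuous on $(0,+\infty)$. In either case of Theorem 2.2 there are $\alpha\in[0,T_+)$, $\theta\in[0,T_-)$, $\rho>\max(0,\lambda+b)$ and $C_0\ge0$ such that*

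$$\rho\,\Sigma_{\alpha+\theta}(j,i)\le(\sigma-\omega)(\tau_i-\tau_j)+C_0\qquad\text{for all }j<i. \tag{5.1}$$

*For the observer without sweeps, $\theta=0$. In case (i), these constants do not depend on the sequence.*

**Proof:** For $0<T'<T<+\infty$ and $s\ge0$ we have $(s-T')^+\le(s-T)^++(1-T'/T)s$. Thus $B_T\le B_{T'}\le B_T+1-T'/T$, which proves continuity.

Every $T'<T$ can be written as $\alpha+\theta$ with $\alpha,\theta$ as required, so it suffices to choose $T'$ and $\rho$. If $T=+\infty$, take $T'$ at least as large as the diameter. The left-hand side of (5.1) then vanishes. Now let $T<+\infty$, so that $\lambda+b>0$.

In case (i) we have $(\lambda+b)(1-T/\delta)<\sigma-\omega$. Choose $T'<T$ and $\rho>\lambda+b$ with $\rho(1-T'/\delta)\le\sigma-\omega$. Then $\rho(s-T')^+\le(\sigma-\omega)s$ for $0<s\le\delta$, and (5.1) holds with $C_0=0$.

In case (ii), continuity allows us to choose $T'<T$ and $\rho>\lambda+b$ with $\rho B_{T'}(\pi)<\sigma-\omega$. By (2.9), there is $\ell$ such that (5.1) holds with $C_0=0$ whenever $\tau_i-\tau_j\ge\ell$. For the remaining pairs it holds with $C_0=\rho\ell$. ◁

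**Proof of Theorem 2.2:** Fix $x_0,z_0,u,d,\xi$, and let $\delta$ bound the diameter. For a locally bounded measurable signal $w$, let $z[w]$ be the solution of $\dot z=F(z_t,w,u)$ with initial condition $z_0$. It is the solution of (2.1) for the noise $w(t)-h(x_t)$. Consequently it exists wherever $w$ is defined, and by uniqueness it depends causally on $w$. Define

$$v[w](t)=e^{\sigma t}(w(t)-h(x_t)),\qquad M[w](t)=\sup_{0\le s\le t}|v[w](s)|,$$

$$\eta[w](t)=e^{\sigma t}\Big(P(z[w]_t,u(t))+qh(x_t)-\frac d{dt}h(x_t)\Big),$$

$$E_\omega(t)=a(\|x_0\|+\|z_0\|)+e^{\omega t}\big(|\xi|_{\omega,t}+g(|d|_{0,t})\big).$$

Write $E=E_\sigma$. Both $E$ and $E_\omega$ are non-decreasing, and $E(t)\le e^{(\sigma-\omega)t}E_\omega(t)$. Estimates (2.2) and (2.3) give

$$e^{\sigma t}\|\Psi(z[w]_t)-x_t\|\le\gamma M[w](t)+E(t), \tag{5.2}$$

$$|\eta[w](t)|\le\lambda M[w](t)+E(t)\quad\text{a.e.} \tag{5.3}$$

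On any interval where a signal $\tilde w$ satisfies $\dot{\tilde w}=q\tilde w+P(z[w]_t,u)$, we have

$$\frac d{dt}v[\tilde w]=b\,v[\tilde w]+\eta[w]. \tag{5.4}$$

Take $\alpha,\theta,\rho,C_0$ from Lemma 5.2, and put $\beta=\lambda\int_0^\theta e^{-bs}ds<1$. Choose $N\geq1$ with

$$2\beta^Ne^{\rho\theta}\le1. \tag{5.5}$$

Choose $c$ so large that Lemma 5.1 applies and

$$(e^{|b|\theta}+\beta/\lambda)/c\le(1-\beta)/2. \tag{5.6}$$

We prove by induction that $z_{\tau_i}=z[w]_{\tau_i}$ for a bounded measurable signal $w$ on $[0,\tau_i)$, and that the numbers $M_i=\sup_{s<\tau_i}|v[w](s)|$, with $M_0=0$, satisfy

$$M_{i+1}\le K_i:=\max\big(M_i,cE(\tau_{i+1})\big)\,e^{\rho(\delta_i-\alpha-\theta)^+}. \tag{5.7}$$

*Prediction.* The Carathéodory existence theorem [7, Section 2.6] gives a local solution of (2.5). Take any solution and extend $w^0$ to $[0,\tau_i)$ by $w$, so that $z^0=z[w^0]$. Let $t_1$ lie in its interval of existence.

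By (5.3) and (5.4), the function $p(s)=|v[w^0](\tau_i+s)|$ satisfies the hypotheses of Lemma 5.1 on $[0,t_1-\tau_i]$ with $K=\max(M_i,cE(t_1))$. Here we use $p(0)=e^{\sigma\tau_i}|\xi(\tau_i)|\le E(t_1)$. Therefore

$$M[w^0](t)\le\max\big(M_i,cE(t_1)\big)\,e^{\rho(t-\tau_i-\alpha)^+},\qquad \tau_i\le t\le t_1. \tag{5.8}$$

By (5.3), (5.4) and (5.8), $v[w^0]$ and its derivative are essentially bounded on any bounded interval of existence. Hence $w^0$ has a limit at the right endpoint of such an interval, and $z[w^0]$ extends to that endpoint. Local existence then shows that the solution continues over $[\tau_i,\tau_{i+1}]$. If $\theta=0$, (5.8) proves (5.7).

*Sweeps.* Let $\theta>0$ and $J=[s_i,\tau_{i+1}]$. Extend each $w^j$ to $[0,s_i)$ by $w^0$, so that $z^j=z[w^j]$. The problems (2.6), (2.7) are solvable in succession, since (5.3) shows that the forcing term in (2.6) is integrable.

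By (5.8), $|v[w^0]|\le K_i$ on $[0,s_i]$ and $|v[w^0]|\le e^{\rho\theta}K_i$ on $J$. Put

$$S_j=\max\Big(K_i,\max_J|v[w^j]|\Big).$$

Then $M[w^j]\le S_j$ on $J$, and $S_0\le e^{\rho\theta}K_i$. Integrating (5.4) backward gives, for $t\in J$,

$$v[w^j](t)=e^{-b(\tau_{i+1}-t)}e^{\sigma\tau_{i+1}}\xi(\tau_{i+1})-\int_t^{\tau_{i+1}}e^{-b(s-t)}\eta[w^{j-1}](s)\,ds.$$

By (5.3) and (5.6),

$$|v[w^j](t)|\le\beta S_{j-1}+(e^{|b|\theta}+\beta/\lambda)E(\tau_{i+1})\le\beta S_{j-1}+\frac{1-\beta}2K_i.$$

Consequently $S_j-K_i/2\le\max\big(K_i/2,\ \beta(S_{j-1}-K_i/2)\big)$. Iterating and using (5.5), we get

$$S_N-K_i/2\le\max\big(K_i/2,\ \beta^Ne^{\rho\theta}K_i\big)=K_i/2.$$

Thus $S_N\le K_i$. The restriction of $w^N$ to $[0,\tau_{i+1})$ is the signal required for the next step, and (5.7) holds.

*The estimate.* Let $t\in[\tau_i,\tau_{i+1})$. For $i\ge1$, iterating (5.7) and using (5.1) gives

$$M_i\le c\max_{0\le j<i}E(\tau_{j+1})\,e^{C_0+(\sigma-\omega)(\tau_i-\tau_j)}\le c\,e^{C_0+\sigma\delta}e^{(\sigma-\omega)t}E_\omega(t). \tag{5.9}$$

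The final bound is trivial for $i=0$. Combining it with (5.8) for $t_1=t$ and with (5.2), we obtain

$$\|\hat x_t-x_t\|\le\big(1+\gamma c\,e^{C_0+(\sigma+\rho)\delta}\big)e^{-\omega t}E_\omega(t).$$

This is (2.11). ◁

**Proof of Corollary 2.3:** With the choice (2.4), (H3) and (2.2) give (2.3) after replacing $a$ by $(1+L)a$ and $g$ by $(1+L)g+\kappa$. For any fixed solution of (1.1) with input $u$ and $d\equiv0$,

$$|P(z,u(t))|\le\Big|\frac d{dt}h(x_t)\Big|+L\|\Psi(z)-x_t\|\quad\text{a.e.}$$

This supplies the local integrable bound in the Carathéodory conditions. Now apply Theorem 2.2(i) with $b=\sigma$, and absorb the factor $1+L$ into $C$. ◁

We turn to the lower bounds.

**Proof of Theorem 3.1:** Assumptions (H1) and (H2) are clear. Put $\varepsilon_j=e^{\sigma t}(z_j-x_j)$ and $\Xi(t)=e^{\sigma t}|\xi|_{\sigma,t}$. Then

$$\dot\varepsilon_2=u_2(e^{\sigma t}\xi-\varepsilon_2),\qquad \dot\varepsilon_1=-(G-b)\varepsilon_1+\lambda u_1\varepsilon_2+Ge^{\sigma t}\xi.$$

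Since $u_2\ge0$, $G-b\ge G/2$ and $\lambda|u_1|\le G$, we get

$$|\varepsilon_2(t)|\le|\varepsilon_2(0)|+\Xi(t),\qquad |\varepsilon_1(t)|\le|\varepsilon_1(0)|+2|\varepsilon_2(0)|+4\Xi(t). \tag{5.10}$$

This gives (2.2) with $\gamma=5e^{\sigma r}$ and a linear function $a$. The left-hand side of (2.3) equals $\lambda|u_1||z_2-x_2|$, so (2.3) follows from the first bound in (5.10).

*Proof of (ii).* Put $T=T_++T_-$. The hypothesis says that $(\lambda+b)B_T(\pi)>\sigma-\omega\ge0$. Hence $T<+\infty$ and $\lambda>|b|$. For $\mu\in(|b|,\lambda)$, let $T'_\pm$ be given by (2.8) with $\mu$ in place of $\lambda$, and put $T'=T'_++T'_-$ and $\rho=\mu+b$. By Lemma 5.2 we can fix $\mu$ so that $\rho B_{T'}(\pi)>\sigma-\omega$. In particular $\rho>\sigma-\omega$, and the numbers

$$\Gamma(j,i)=\rho\,\Sigma_{T'}(j,i)-(\sigma-\omega)(\tau_i-\tau_j)$$

are unbounded above. Take $j<i$ with $\Gamma(j,i)>0$ as large as desired. We may assume that $\delta_j>T'$, because removing initial gaps of length at most $T'$ does not decrease $\Gamma$.

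In the variables $p_1=e^{\sigma t}x_1$ and $p_2=(\lambda/\mu)e^{\sigma t}x_2$, system (3.2) reads

$$\dot p_1=bp_1+\mu u_1p_2,\qquad \dot p_2=u_2\Big(\frac\lambda\mu p_1-p_2\Big).$$

We use four constant inputs, whose effects follow by direct integration:

* *rest:* $u=(0,0)$ keeps $(0,Y)$ fixed;
* *ascent:* $u=(1,0)$ takes $(0,Y)$ to $(Y,Y)$ in time $T'_+$;
* *growth:* $u=(1,\rho\mu/(\lambda-\mu))$ takes $(Y,Y)$ to $e^{\rho s}(Y,Y)$ in time $s$;
* *descent:* $u=(-1,0)$ takes $(Y,Y)$ to $(0,Y)$ in time $T'_-$.

Start on the diagonal $p_1=p_2$ with a constant initial history. Apply growth on $[0,\tau_{j+1}-T'_-]$ and descent up to $\tau_{j+1}$. On each interval $[\tau_\nu,\tau_{\nu+1}]$ with $j<\nu<i$, apply rest if $\delta_\nu\le T'$. Otherwise apply ascent, growth for time $\delta_\nu-T'$, and descent. Apply rest after $\tau_i$. Then $x_1(\tau_\nu)=0$ for all $\nu>j$.

Put $t_0=\tau_j+T'_+$ and scale the trajectory so that $p_2(t_0)=e^{(\sigma-\omega)t_0}$. Since $\rho>\sigma-\omega$, we have $p_1(s)=p_2(s)\le e^{(\sigma-\omega)s}$ on $[0,t_0]$. Define $\xi=-x_1$ on $[0,t_0]$ and $\xi=0$ afterwards. All samples then vanish, and

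$$\|x_0\|\le2,\qquad e^{\omega t}|\xi|_{\omega,t}\le1\ \text{ for all }t\geq0,\qquad e^{\omega\tau_i}x_2(\tau_i)\ge\frac\mu\lambda e^{\Gamma(j,i)}. \tag{5.11}$$

The last inequality follows from $p_2(\tau_i)=p_2(t_0)e^{\rho\Sigma_{T'}(j,i)}$ and $t_0\ge\tau_j$.

The solution $-x$ with noise $-\xi$ has the same input and the same samples. An estimator gives the same estimate for both solutions, so for one of them its error at $\tau_i$ is at least $x_2(\tau_i)$. Thus (3.1) would imply $(\mu/\lambda)e^{\Gamma(j,i)}\le\tilde a(2)+C$. This contradicts the unboundedness of $\Gamma$.

*Proof of (i).* Now $T=T_+<+\infty$, so $\lambda+b>0$. Choose $\mu\in(\max(0,-b),\lambda)$ and $j<i$ as above, with $T'=T'_+$. Let $x\equiv0$. For the observer without sweeps, the pair $(w^0,z_2)$ obeys the differential equations (3.2), and its first component is reset to $\xi(\tau_\nu)$ at each $\tau_\nu$.

Let this pair follow the trajectory constructed above, with the descents omitted and $T'_-$ replaced by $0$. For $\nu\le j$, choose $\xi(\tau_\nu)$ equal to the first component of that trajectory, so that no jump occurs. Set $\xi=0$ at all other times. Each later reset then takes $(Y,Y)$ to $(0,Y)$ and replaces a descent. With $z_1(0)=0$ and a constant initial history, (5.11) holds with $z$ in place of $x$. This contradicts (2.11). ◁

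**Proof of Theorem 3.2:** *(a)* By Lemma 5.2, the strict inequality assumed in (i) or (ii) persists when $\gamma L$ is replaced by a slightly smaller number $\lambda'$. Take (3.2), (3.3) with $q=0$ and $\lambda=\lambda'$. Use $(\epsilon x_1,x_2)$ and $(\epsilon z_1,z_2)$ as state coordinates, and multiply the output by $L/\lambda'$.

Then (H3) holds with $R=Lu_1x_2(0)$, and (2.4) is the rescaled predictor of Theorem 3.1. By (5.10), the noise gain is at most $(1+4\epsilon)e^{\sigma r}\lambda'/L$. This is at most $\gamma$ for small $\epsilon$ and $r$. The conclusions of Theorem 3.1 are unaffected by these scalings.

*(b)* The right-hand side of (1.4) is a continuous function of $\gamma L>\sigma$ and tends to $+\infty$ as $\gamma L\downarrow\sigma$. Hence there is $\mu\in(\sigma,\gamma L)$ with $\delta=(1+\sigma/\mu)(T'_++T'_-)$, where $T'_\pm$ are computed from $\mu$ and $b=\sigma$. Fix $\lambda'\in(\mu,\gamma L)$.

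Define continuous functions $v,\psi$ on $[0,\delta]$ by $v(0)=0$, $\psi(0)=1$ and

$$(\dot v,\dot\psi)=\begin{cases}(\mu\psi,\ -\sigma\psi)&\text{on }(0,T'_+),\\ (\mu\psi,\ \mu\psi)&\text{on }(T'_+,\delta-T'_-),\\ (-\mu\psi,\ -\sigma\psi)&\text{on }(\delta-T'_-,\delta).\end{cases}$$

Then $v=\psi$ on the middle interval, $v(\delta)=0$ and $\psi(\delta)=1$. Extend both functions periodically. We have $\min\psi>0$, and for every $t$ there is $s\in[t-\delta,t]$ with $\psi(t)=v(s)e^{-\sigma(t-s)}$.

Let $\zeta>0$ be small. By mollifying $v$ and subtracting a constant, we obtain a smooth $\delta$-periodic function $\tilde v$ with

$$\tilde v(0)=0,\qquad |\tilde v-v|\le\zeta,\qquad |\dot{\tilde v}|\le\mu\psi+\zeta.$$

Put $V_0=\max\tilde v>0$. For $A>0$, let $\tilde\psi$ solve

$$\dot{\tilde\psi}=-\sigma\tilde\psi+A(\tilde v-\tilde\psi)^+,\qquad \tilde\psi(-\delta)=V_0.$$

Then $0<\tilde\psi\le V_0$, and $\frac d{dt}(\tilde v-\tilde\psi)\le c_0-A(\tilde v-\tilde\psi)$ with $c_0=\max|\dot{\tilde v}|+\sigma V_0$. Hence $\tilde\psi\ge\tilde v-c_0/A$. Since $e^{\sigma t}\tilde\psi(t)$ is non-decreasing, it follows that

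$$\tilde\psi(t)\ge\psi(t)-\zeta-c_0/A\qquad\text{for }t\ge0.$$

Fix $\zeta$ small and then $A$ large, so that $\tilde\psi\ge\frac12\min\psi$ and $|\dot{\tilde v}|\le\lambda'\tilde\psi$ on $\Re_+$. The function $\phi=\dot{\tilde v}/(\lambda'\tilde\psi)$, extended by $\phi(0)$ to negative times, is globally Lipschitz and satisfies $|\phi|\le1$.

Let $\mathrm{sat}$ denote the projection onto $[-V_0,V_0]$. For $S>0$, consider the globally Lipschitz system

$$\dot x_1=\lambda'\phi(x_3/S-S)\,\mathrm{sat}(x_2),\qquad \dot x_2=-\sigma x_2+A(x_1-x_2)^+,\qquad \dot x_3=\min(S,x_3/S),$$

with output $(x_1,x_3)$. The solutions $(\tilde v(t),\tilde\psi(t),S^2+St)$ and $(0,0,S^2+St)$ have equal outputs at all times $i\delta$. Their second components differ by at least $\frac12\min\psi$.

It remains to check the constants. The output derivative $R=(f_1,f_3)$ satisfies

$$|R(z)-R(x)|\le\lambda'|z_2-x_2|+(c_1/S)|z_3-x_3|,$$

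where $c_1$ does not depend on $S$. Denote the measured output by $y=(y^{(1)},y^{(2)})$ and use the observer

$$\dot z_2=-\sigma z_2+A(y^{(1)}-z_2)^+,\qquad (\dot z_1,\dot z_3)=R(z)+G\big(y-(z_1,z_3)\big),$$

with $G=\lambda'+2(\sigma+c_1/S)$. The function $s\mapsto s^+$ is non-decreasing and $1$-Lipschitz. Therefore $\varepsilon_2$ obeys the same equation as in the proof of Theorem 3.1, with a measurable coefficient $u_2(t)\in[0,A]$ and the first component of the noise. Moreover,

$$\frac d{dt}|(\varepsilon_1,\varepsilon_3)|\le-\frac G2|(\varepsilon_1,\varepsilon_3)|+G\big(|\varepsilon_2|+\Xi\big).$$

So (5.10) holds with $(\varepsilon_1,\varepsilon_3)$ in place of $\varepsilon_1$.

In the coordinates $(\epsilon x_1,x_2,\epsilon x_3)$, the noise gain is at most $1+4\epsilon$, and the Lipschitz constant of $R$ is at most $\lambda'+c_1/(\epsilon S)$. Choose $\epsilon$ small and then $S$ large, so that the product of these two bounds is at most $\gamma L$. Multiplying the output by a suitable constant gives the prescribed values $\gamma$ and $L$. ◁

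**Proof of Corollary 4.1:** Put $p(t)=e^{\sigma t}|w(t)-h(x(t))|^2$, $M(t)=\sup_{s\le t}p(s)$ and $W_0=W(z(0),x(0))$. By (A),

$$e^{\sigma t}V(z(t),x(t))\le W_0+\bar\gamma M(t),$$

and between samples

$$\dot p\le bp+\lambda M+2\bar LW_0.$$

Also $p(\tau_i)=e^{\sigma\tau_i}|\xi(\tau_i)|^2$. Define $E_\omega(t)=2\bar LW_0+\sup_{s\le t}e^{\omega s}|\xi(s)|^2$ and $E=E_\sigma$. Lemma 5.1 gives (5.8) for $M$. This bounds $w$, and hence $z$, on bounded intervals of existence, so the solution is global.

With $\theta=0$, (5.8) implies (5.7), and Lemma 5.2 then gives (5.9). Thus $M(t)$ is at most a constant multiple of $e^{(\sigma-\omega)t}E_\omega(t)$, and the asserted estimate follows. ◁

## 6. Concluding Remarks

For delay systems with a robust exponential observer, we have found the exact sampling limit of the inter-sample predictor design and the larger limit that holds over all estimators. The latter is reached by an explicit observer that performs finitely many backward sweeps after each sample. Both limits come from one formula, which expresses the best guaranteed convergence rate through the density of the time left uncovered by the samples.

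Optimality is meant in the worst case over all systems with the given constants. For a particular plant, additional information such as a Lyapunov functional may justify longer sampling periods. Under (H3\*) the limits are sharp for every delay $r$. Under (H3) they are the best bounds depending only on $\gamma$, $L$ and $\sigma$, and a bound that also uses a fixed $r>0$ may be larger. We have not optimized the noise gain, nor decided in general whether the borderline rate $\omega_T(\pi)$ is attained. The corresponding limits for sampled-data output feedback are left for future work.
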